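# The threshold for uniform hardness amplification and the advice complexity of the XOR lemma

Claude

*Autonomous unpublished manuscript*

## Abstract

Yao's XOR lemma turns a function that is mildly hard for circuits into one that circuits can barely predict. For algorithms without advice, the known general reductions stop at agreement $3/4$. We determine how far relativizing proofs can go: the threshold is $2/3$. We construct an oracle relative to which some language in $\mathsf{NP}\cap\mathsf{coNP}$ cannot be computed with agreement $2/3+\varepsilon$, yet every language in $\mathsf{NP}\cap\mathsf{coNP}$ can be computed with agreement $2/3-o(1)$. A matching non-black-box argument amplifies hardness to $2/3+\varepsilon$.

We also show that a black-box proof with a locally computable encoding needs $n-O(\log n)$ bits of ordinary advice to pass $3/4$ on $n$-bit functions. Earlier lower bounds were independent of $n$, and ours is tight up to a constant factor. In particular, such encodings have no efficient deterministic local list decoders, and the constant $3/4$ of Gopalan and Guruswami is the best possible for their method.

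## 1 Introduction

Hardness amplification converts a function on which efficient algorithms occasionally err into one on which they err almost half the time. The basic example is the XOR lemma [Yao82, Imp95, GNW11]: if $f$ is mildly hard for circuits, then $f(x_1)\oplus\cdots\oplus f(x_k)$ is very hard for circuits. Its standard proofs hardwire inputs and values of $f$, so they say nothing when $f$ is only known to be hard for uniform algorithms.

The difficulty is one of list decoding. Suppose that an algorithm agrees with the amplified function on more than $3/4$ of its inputs. Then $f$ can be decoded uniquely, and there are reductions that use no advice [Tre03] and even no randomness [GG11]. Below $3/4$, several unrelated functions can explain the same algorithm, so a black-box reduction must be told which one is intended [TV07].

**Going below $3/4$.** There are two known responses. The first is to test the candidates using the structure of the problem. Trevisan [Tre05] does this for $\mathsf{NP}$ by searching for witnesses, and reaches agreement $1/2+o(1)$. The search may take us outside a smaller class such as $\mathsf{NP}\cap\mathsf{coNP}$.

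The second is to generate a short random list and take the index of the right candidate as advice [Tre03, IJK09, IJKW10]. Dikstein, Hopkins, Impagliazzo, and Pitassi [DHIP26] recently did this while nearly preserving the input length, with amplification within $\mathsf{NP}\cap\mathsf{coNP}$ as an application. The advice is short, but it is of an unusual kind: it is chosen *after* the coins that generate the list.

This leaves two questions. Can a class such as $\mathsf{NP}\cap\mathsf{coNP}$ be amplified to $1/2+\varepsilon$ with no advice, perhaps by a proof that is not black-box? Failing that, can the list be generated deterministically, so that the index becomes ordinary advice?

## 2 This work

The *agreement* of an algorithm with a language at length $n$ is its success probability over a uniform $n$-bit input and its own coins. A language is *$\alpha$-easy* if some randomized polynomial-time algorithm has agreement at least $\alpha(n)$ for all large $n$. Unless we say otherwise, advice is fixed before any coins are tossed.

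### 2.1 First result: The threshold for uniform amplification

For relativizing proofs, the answer to the first question is no.

> **Theorem 1.** There is an oracle relative to which both of the following hold.
>
> 1. **$\mathsf{NP}\cap\mathsf{coNP}$ is hard on average.** There are a language $L\in\mathsf{NP}\cap\mathsf{coNP}$ and an infinite set of lengths $n$ on which every randomized polynomial-time algorithm has agreement at most $2/3+o(1)$ with $L$. This holds even with $0.99n$ bits of advice.
> 2. **Nothing in the class is harder.** Every language in $\mathsf{NP}\cap\mathsf{coNP}$ has a deterministic polynomial-time algorithm with agreement at least $2/3-o(1)$.

Relative to this oracle, a parity of polynomially many copies of $L$ is no harder than $L$. Neither is any other language that Turing-reduces to $L$.

One might expect the barrier to lie at the unique decoding bound $3/4$. In fact $2/3$ is the right constant.

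> **Theorem 2.** Let $\mathcal C$ be a class of languages closed under polynomial-time Turing reductions, and let $\varepsilon>0$ be a constant. If every language in $\mathcal C$ is $(2/3+\varepsilon)$-easy, then every language in $\mathcal C$ is $(1-n^{-c})$-easy for every constant $c$. This holds relative to every oracle.

Since $\mathsf{NP}\cap\mathsf{coNP}$ has this closure property, the two theorems locate the threshold exactly.

### 2.2 Second result: The advice complexity of black-box amplification

A *$q$-local amplifier with $a$ bits of advice* consists of an encoder and a decoder.

- The encoder maps $f:\{0,1\}^n\to\{0,1\}$ to $\mathrm{Enc}^f:\{0,1\}^{n'}\to\{0,1\}$. It computes each value with at most $q$ queries to $f$.
- The decoder $\mathrm{Dec}^g(y,z)$ is randomized, takes advice $z\in\{0,1\}^a$, and makes at most $q$ queries to $g$.

Queries may be adaptive, and neither $n'$ nor the running times are restricted. The amplifier *decodes from $\alpha$ to $\beta$* if for all $f$ and $g$,
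$$\Pr_x[g(x)=\mathrm{Enc}^f(x)]\ge\alpha\quad\Longrightarrow\quad\exists z:\ \Pr_{y,\text{ coins}}[\mathrm{Dec}^g(y,z)=f(y)]\ge\beta .$$

> **Theorem 3.** For every $\varepsilon\in(0,1/4)$, a $q$-local amplifier that decodes from $3/4-\varepsilon$ to $3/4+\varepsilon$ has
> $$a\ \ge\ n-4\log q-3\log(1/\varepsilon)-\log n-O(1).$$

To our knowledge, the best previous lower bound was $\Omega(\log(1/\gamma))$ for decoding from $1/2+\gamma$ [TV07, LTW08]. That is a constant in our regime.

In the other direction, fix constants $\gamma,\delta>0$. Impagliazzo's proof of the XOR lemma [Imp95] decodes from $1/2+\gamma$ to $1-\delta$ with constantly many queries, by hardwiring constantly many inputs and bits. So for constant parameters the advice complexity of the XOR lemma is $\Theta(n)$. The short advice in [IJKW10, DHIP26] has to depend on the coins.

**Deterministic local list decoding.** Gopalan and Guruswami [GG11] amplified hardness in $\mathsf{NP}$ against deterministic algorithms to agreement $3/4+o(1)$, using a locally computable code with a deterministic local decoder. Going further by this method calls for a deterministic local *list* decoder. A list of $\ell$ deterministic decoders is one decoder with $\lceil\log\ell\rceil$ bits of advice. By Theorem 3, if such a list makes $\mathrm{poly}(n)$ queries, then $\ell\ge 2^n/\mathrm{poly}(n)$.

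**Remark (What we do not settle).** Theorem 3 concerns locally computable encodings. It does not cover encodings that read much of the truth table, such as the nondeterministic one of [HVV06]. Also, Theorem 1 does not rule out *deterministic* amplification to $1/2+\varepsilon$ for all of $\mathsf{NP}$. It shows that a relativizing proof of that statement must use the hard language as more than a subroutine.

### 2.3 Other related work

Another line of work bounds the query and circuit complexity of black-box decoders [SV10, GSV18]. Those bounds are met by efficient decoders, whereas Theorem 3 excludes all efficient decoders with short advice.

Our proofs use several known techniques.

- Singling out frequently queried positions is standard in oracle separations [IR89] and is related to presampling [Unr07]. We derive concentration from moments as in [IK10].
- The oracle uses the padded coding of [BGS75] and the decision trees of Blum and Impagliazzo [BI87].
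- Theorem 2 uses a potential argument of the kind found in boosting, regularity, and multicalibration [TTV09, HKRR18]. It ends with standard unique decoding of direct products and inner products [Tre03, GL89].

## 3 Proof overview for Theorems 1 and 3

### 3.1 Three candidates

Take three random functions $f_0,f_1,f_2$, and let $g$ be the pointwise majority of their encodings. On average, $g$ agrees well with each encoding. Since $g$ is unchanged when the three functions are permuted, a decoder that sees only $g$ does equally well on each of them *in expectation*. So its expected agreement with $f_0$ is small.

An expectation is not enough. The decoder might read a few fixed positions, use them to put the three candidates in a canonical order, and take the rank of $f_0$ as advice. A non-black-box proof might even recover this advice from a second language, for example one whose value at every $n$-bit input is $f_0(0^n)$.

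### 3.2 Blanking by a fixed point

We defeat such strategies by *blanking* the positions that are read often, which means making all three functions zero there. An adaptive algorithm that sees a blank will look elsewhere, so the positions to blank depend on which ones are already blank.

We resolve this circularity with Brouwer's theorem. Each position is blanked with a probability proportional to the chance that it is read, where that chance is computed under the blanking itself. At a fixed point, each position is either always blank or rarely read. Independent runs of an algorithm are then nearly independent, and its success probability concentrates around its expectation (Lemma 4). Theorem 3 follows directly.

### 3.3 From one encoding to a whole class

For Theorem 1 we make the candidates as different as possible: at each unblanked input, exactly one of them is $1$. Any answer is then correct for at most two candidates.

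The oracle stores, for each $\mathsf{NP}\cap\mathsf{coNP}$ computation, the majority of its three possible answers. This is correct for at least two candidates. Computations may read one another's stored answers, but we show that each is still a shallow decision tree in the hidden data. Lemma 4 then applies to all of them at once.

## 4 Proof overview for Theorem 2

We learn a tuple of values of the hard language in stages. Suppose that, given what we have computed so far, no value of the tuple has probability above $2/3$. Then its possible values can be split into two groups, each of probability at most $2/3$.

Deciding which group holds the true value is a new language in $\mathcal C$. An algorithm with agreement $2/3+\varepsilon$ for that language must tell us something new. The tuple has constant entropy, so this can happen only constantly often. Each new language is defined using the algorithms for the earlier ones, which is how the argument avoids Theorem 3.

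## 5 Preliminaries

**Notation.** We write $\log$ for the base-2 logarithm, $\ln$ for the natural logarithm, and $\mathbf 1[E]$ for the indicator of $E$.

**Tests.** Let $Y$ be a finite set of positions, $\Sigma$ a finite alphabet, and $\bot\notin\Sigma$ a blank symbol. A *test of depth $Q$* is a distribution over decision trees that query at most $Q$ positions of a string $s\in(\Sigma\cup\{\bot\})^Y$ and then accept or reject. We write $T(s)$ for the probability that the test $T$ accepts $s$.

**Blanked distributions.** For $p\in[0,1]^Y$, let $\mu_p$ be the following product distribution. The symbol $s_y$ is $\bot$ with probability $p_y$, and is otherwise uniform in $\Sigma$. For every $p$, this distribution is invariant under applying a permutation of $\Sigma$ to all the symbols.

## 6 The blanking lemma

**Lemma 4 (Blanking).** Let $T_1,\dots,T_R$ be tests of depth $Q\ge1$, and let $\eta\in(0,1)$. There are $p\in[0,1]^Y$ and a string $s$ such that
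$$\sum_{y\in Y}p_y\le\frac{6RQ^2\ln(4R)}{\eta^2}\qquad\text{and}\qquad\big|T_r(s)-\mathbb E_{\mu_p}[T_r]\big|<\eta\quad\text{for every }r .$$

*Proof.* Let $t=\lceil(2/\eta)\ln(4R)\rceil\le(3/\eta)\ln(4R)$ and $\tau=\eta/(2tQ)$.

*Choosing $p$.* Define
$$h_y(p)=\sum_{r=1}^R\Pr[\,T_r\text{ queries }y\text{ on an input drawn from }\mu_p\,].$$
Each $h_y$ is a polynomial in $p$, and $\sum_yh_y(p)\le RQ$. The map $p\mapsto(\min\{1,h_y(p)/\tau\})_{y\in Y}$ sends $[0,1]^Y$ continuously to itself. By Brouwer's theorem it has a fixed point $p$. This $p$ satisfies $\sum_yp_y\le RQ/\tau$, which gives the first bound. It also satisfies
$$p_y<1\quad\Longrightarrow\quad h_y(p)<\tau. \tag{1}$$

*Bounding moments.* Fix one of the tests $T$, and let $m=\mathbb E_{\mu_p}[T]$. Draw $s\sim\mu_p$ and run $T$ on it $t$ times with independent coins. All the runs accept with probability $\mathbb E[T(s)^t]$.

Condition on the trees used and the answers received in the first $j<t$ runs. This fixes $s$ on a set $S$ of at most $tQ$ positions, and leaves the distribution of the other positions unchanged. We can sample from the conditional distribution by drawing $s'\sim\mu_p$ and overwriting it on $S$.

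A position with $p_y=1$ is blank both before and after the overwriting. So the overwriting affects run $j+1$ only if that run, on input $s'$, queries some $y\in S$ with $p_y<1$. By (1), this has probability at most $tQ\tau=\eta/2$. Hence run $j+1$ accepts with conditional probability at most $m+\eta/2$, and
$$\mathbb E[T(s)^t]\le(m+\eta/2)^t .$$

*Choosing $s$.* If $m+\eta\le1$, Markov's inequality gives
$$\Pr[T(s)\ge m+\eta]\le\Big(\frac{m+\eta/2}{m+\eta}\Big)^t\le(1-\eta/2)^t\le\frac1{4R}.$$
If $m+\eta>1$, this probability is zero. The complementary test makes the same queries, so the same bound holds for $\Pr[T(s)\le m-\eta]$. By a union bound, a random $s$ has the required property with probability at least $1/2$. ∎

## 7 The advice lower bound: Proof of Theorem 3

Let $Y=\{0,1\}^n$ and $\Sigma=\{0,1\}^3$. A string $s$ defines three functions $f_0,f_1,f_2$. Their values at $y$ are the three coordinates of $s_y$, and are all $0$ if $s_y=\bot$. Let
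$$g=\mathrm{Maj}\big(\mathrm{Enc}^{f_0},\mathrm{Enc}^{f_1},\mathrm{Enc}^{f_2}\big).$$
A value of $g$ can be computed with $3q$ queries to $s$. We use $R=2^a+1$ tests, each of depth at most $4q^2$.

- The test $T_*$ draws a uniform $x$ and accepts if $g(x)=\mathrm{Enc}^{f_0}(x)$.
- For each $z\in\{0,1\}^a$, the test $T_z$ draws a uniform $y$ and accepts if $\mathrm{Dec}^g(y,z)=f_0(y)$.

**Claim 5.** For every $p$ and every $z$, we have $\mathbb E_{\mu_p}[T_*]\ge3/4$ and $\mathbb E_{\mu_p}[T_z]\le3/4+2^{-n}\sum_yp_y$.

*Proof.* Condition on $x$ and on the set of blank positions. The three bits $\mathrm{Enc}^{f_i}(x)$ are then independent, with a common mean $\beta$. The first differs from their majority with probability $\beta(1-\beta)^2+(1-\beta)\beta^2=\beta(1-\beta)\le1/4$.

For the second bound, note that permuting $f_0,f_1,f_2$ preserves both $\mu_p$ and $g$. So $\mathbb E[T_z]$ is the expected fraction of indices $i$ with $\mathrm{Dec}^g(y,z)=f_i(y)$. This fraction is at most $2/3$ unless $f_0(y)=f_1(y)=f_2(y)$. Given $s_y\ne\bot$, the three values are equal with probability $1/4$. The conditional expectation is therefore at most $\frac14+\frac34\cdot\frac23=\frac34$. Finally, $\Pr[s_y=\bot]=2^{-n}\sum_yp_y$ for a uniform $y$. ∎

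Apply Lemma 4 with $\eta=\varepsilon/2$. The resulting $s$ has $T_*(s)>3/4-\varepsilon$. The decoding guarantee for $f_0$ and $g$ gives a $z$ with $T_z(s)\ge3/4+\varepsilon$. By Claim 5 and Lemma 4,
$$\frac\varepsilon2\cdot2^n<\sum_yp_y\le\frac{384\,Rq^4\ln(4R)}{\varepsilon^2}.$$
We may assume that $a\le n$. Then $R\le2^{a+1}$ and $\ln(4R)\le n+3$, so
$$2^a>\frac{\varepsilon^3\,2^n}{1536\,q^4(n+3)}.$$
Taking logarithms proves the theorem. ∎

## 8 The oracle: Proof of Theorem 1

### 8.1 Worlds and certificates

The oracle assigns a bit to every string. Two kinds of strings play a special role.

- **Witness addresses** are the strings $w(y,b,u)=0\,b\,y\,u$, where $y$ is nonempty, $b\in\{0,1\}$, and $|u|=2|y|$. Such a string is a *$b$-witness for $y$* if the oracle assigns it $1$.
- **Helper addresses** are the strings $h(e,x)=1^e\,0\,x\,1\,0\cdots0$, padded to length $|x|^{2e}$, where $e\ge1$ and $|x|\ge4$.

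A *world* is an oracle in which every nonempty $y$ has a $b$-witness for exactly one value of $b$. We call that value the *label* $L(y)$. In every world, $L\in\mathsf{NP}\cap\mathsf{coNP}$.

The *bits* of a world are its values on strings together with its labels. The *size* of a string is its length, and the size of the label of $y$ is $3|y|+2$. Thus the label and all the witness addresses of $y$ have the same size, which we also call the size of $y$. A *fragment* is a restriction of a world to finitely many bits that includes the label of $y$ whenever it includes a witness for $y$.

Enumerate pairs $(M_e,M'_e)$ of nondeterministic oracle machines. Clock pair $e$ at $N^e$ steps on inputs of length $N\ge4$, and let every pair appear for infinitely many $e$. A *certificate* for a machine on input $x$ is a fragment consisting of the strings read on one accepting path, together with the labels of the witnesses among them. If $T=|x|^e$, a certificate has at most $2T$ bits, each of size at most $T$.

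### 8.2 One stage of the construction

Let $A_1$ be a large power of two, and let $A_{j+1}=A_j^{\log A_j}$. Begin by fixing the bits of size at most $A_1$ according to any world.

In stage $j$, write $A=A_j$ and $B=A_{j+1}$. At the start of the stage, exactly the bits of size at most $A$ are fixed, and they form a fragment $\sigma$. We will fix all the bits of size at most $B$. Asymptotic notation refers to $j\to\infty$.

**Step 1: Making the pairs disjoint.** For $e=1,\dots,\log B$ in turn, ask whether there are a world extending $\sigma$ and an input $x$, with $|x|\ge4$ and $|x|^e\le B$, such that both $M_e$ and $M'_e$ accept $x$ in that world. If so, add the two certificates to $\sigma$. If not, call $e$ *live*.

This adds at most $4B\log B$ bits, which we call *planted*. From now on $\sigma$ denotes the fragment at the end of this step.

The next claim adapts the argument of [BI87] to worlds.

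**Claim 6.** Let $e$ be live, let $|x|\ge4$, and suppose that $T=|x|^e\le B$. There is a decision tree $D_{e,x}$ of depth at most $4T^2$ that reads only bits of size at most $T$ and has the following property. In every world extending $\sigma$, it outputs $1$ if $M_e$ accepts $x$, and $0$ if $M'_e$ accepts $x$.

*Proof.* We consider only certificates that come from worlds extending $\sigma$.

We first show that every certificate $c$ for $M_e$ on $x$ conflicts in some bit with every certificate $c'$ for $M'_e$ on $x$. Suppose that they do not conflict. We extend $\sigma\cup c\cup c'$ to a world, which contradicts the liveness of $e$.

Every $y$ of size at most $A$ is already settled by $\sigma$. For any other $y$, keep its label if it has one, and otherwise give it label $0$. Each witness already present comes with its label, so it is on the correct side. At most $4B\log B+4B<4^{|y|}$ of the addresses of $y$ are assigned, so there is room to add a witness on that side. Setting all remaining strings to $0$ gives a world.

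The tree now runs for $2T$ rounds. In each round it picks a certificate for $M_e$ that is consistent with the answers so far, and reads all of its bits. It outputs $0$ if at some point, including after the last round, no consistent certificate exists. Otherwise it outputs $1$. This defines the tree on every assignment of the bits, whether or not that assignment is a world.

If $M_e$ accepts, its true certificate is always consistent, and the output is $1$. Suppose instead that $M'_e$ accepts, with true certificate $c'$. A consistent certificate for $M_e$ conflicts with $c'$ at a bit that has not yet been read. So each round reads a new bit of $c'$. After at most $2T$ rounds no consistent certificate remains, and the output is $0$. ∎

**Step 2: Three scenarios.** The hard length for this stage is $n=A$. Strings $y\in\{0,1\}^n$ have size $3n+2\in(A,B]$. Let $Y$ consist of those $y\in\{0,1\}^n$ for which neither the label nor any witness address is planted.

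For every $y\notin Y$ of size at most $B$, fix its label and its witness addresses according to some world extending $\sigma$. Set every remaining string of size at most $B$ to $0$, except for the helper addresses $h(e,x)$ with $e$ live. In particular, the elements of $Y$ have no witnesses for now.

Let $\Sigma=\mathbb Z_3$. A string $s\in(\Sigma\cup\{\bot\})^Y$ defines three *scenarios*, indexed by $i\in\mathbb Z_3$. They share a single assignment $O_s$ to the strings, and differ only in the labels on $Y$. In scenario $i$, the label of $y\in Y$ is
$$L_i(y)=\mathbf 1[s_y=i].$$
Write $D^i_{e,x}$ for the output of $D_{e,x}$ in scenario $i$. We complete $O_s$ by setting each unassigned helper address to
$$O_s(h(e,x))=\mathrm{Maj}\big(D^0_{e,x},D^1_{e,x},D^2_{e,x}\big). \tag{2}$$
An address of size $T^2$ depends only on bits of size at most $T$, so (2) is a valid recursive definition.

**Claim 7.** The scenarios have the following properties.

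1. Adding $1$ to every non-blank symbol of $s$ leaves $O_s$ unchanged and permutes the scenarios cyclically.
2. In each scenario, a bit of size $m\le B$ can be computed with at most $m^4$ queries to $s$. If $m=|x|^{2e}\le B$ and $e$ is live, so can the triple $(D^0_{e,x},D^1_{e,x},D^2_{e,x})$.

*Proof.* Both parts follow by induction on size. For the first, the shift permutes $L_0,L_1,L_2$ cyclically. It therefore permutes the arguments of the majority in (2).

For the second, a bit that is not defined by (2) needs at most one query. The three trees together read at most $12m$ bits, each of size at most $\sqrt m$. This costs at most $12m\cdot m^2\le m^4$ queries, since $m\ge16$. ∎

**Step 3: Choosing $s$.** We use two families of tests.

- **(a)** There is one test for each live $e$ and each $N\ge4$ with $A<N^{2e}\le B$. It draws a uniform $x\in\{0,1\}^N$ and accepts if $D^0_{e,x}=\mathrm{Maj}(D^0_{e,x},D^1_{e,x},D^2_{e,x})$.
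- **(b)** There is one test for each of the first $j$ randomized oracle machines and each advice string of length at most $0.99n$. It draws a uniform $y\in\{0,1\}^n$ and runs the machine on $y$ for $B$ steps with oracle $O_s$. It accepts if the output is the label of $y$ in scenario $0$.

Since $B=2^{\log^2n}$, there are $R\le2^{0.99n+O(\log^2n)}$ tests. By Claim 7, each has depth at most $B^6$.

Under any $\mu_p$, Claim 7 also shows that the expectation of a test is unchanged if we replace scenario $0$ by a uniformly random scenario. A majority of three bits agrees with at least two of them, so tests of type (a) have expectation at least $2/3$. If $y\in Y$ and $s_y\ne\bot$, the three labels of $y$ are not all equal, and any output matches at most two of them. So tests of type (b) have expectation at most
$$\frac23+2^{-n}\Big(\sum_yp_y+4B\log B\Big).$$

Apply Lemma 4 with $\eta=1/n$. It gives $\sum_yp_y\le2^{0.99n+O(\log^2n)}=o(2^n)$, together with a string $s$ for which
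$$T(s)\ge\tfrac23-o(1)\ \text{ for all tests of type (a)},\qquad T(s)\le\tfrac23+o(1)\ \text{ for all tests of type (b)}. \tag{3}$$
Fix this $s$.

**Step 4: Inserting the witnesses.** We adopt the labels of scenario $0$. For a string $u\in\{0,1\}^{2n}$ chosen below, we change $O_s$ by setting $w(y,L_0(y),u)$ to $1$ for every $y\in Y$. The helper bits are *not* recomputed.

The *main run* of a test is the run of $D_{e,x}$ in scenario $0$ for type (a), and the run of the machine for type (b). A main run reads at most $4B$ strings. For a uniform $u$, it therefore reads a changed string with probability at most $4B/4^n$. Summing over the $R\le2^n$ tests, we find a single $u$ such that
$$\text{each main run is affected by the change with probability at most }4B/2^n=o(1). \tag{4}$$

Now every $y$ of size at most $B$ has witnesses on the side of its label and on no other side. So the bits of size at most $B$ form a fragment, and the stage is complete.

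### 8.3 Analysis

The stages define a world $O$. Let $L\in\mathsf{NP}^O\cap\mathsf{coNP}^O$ be its labeling.

*Part 1.* Fix a randomized polynomial-time oracle machine. For large $j$, it is among the first $j$ machines, and it halts within $B$ steps on inputs of length $n=A_j$. By (3) and (4), its agreement with $L$ at that length is at most $2/3+o(1)$, for every advice string of length at most $0.99n$.

*Part 2.* Let $K\in\mathsf{NP}^O\cap\mathsf{coNP}^O$. Choose $e$ such that, on inputs of length at least $4$, the machine $M_e$ accepts $K$ and $M'_e$ accepts its complement. Then $e$ is live in every stage with $e\le\log B$. Otherwise Step 1 would have made both machines accept some input relative to $O$.

Our algorithm outputs $O(h(e,x))$ on input $x$, which takes polynomial time. For a large length $N$, consider the stage with $A<N^{2e}\le B$, and let $x\in\{0,1\}^N$ be uniform.

- By Claim 6, the tree $D_{e,x}$ outputs $K(x)$ in the world $O$.
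- By (4), this output equals $D^0_{e,x}$ with probability $1-o(1)$.
- By (3), $D^0_{e,x}$ equals the majority in (2) with probability at least $2/3-o(1)$.
- This majority is $O(h(e,x))$ unless the address was planted. Since $A<N^{2e}$, the number of planted bits is $2^{O(e^2\log^2N)}=o(2^N)$.

So the algorithm has agreement at least $2/3-o(1)$ with $K$. ∎

## 9 Amplification down to $2/3$: Proof of Theorem 2

Assume that every language in $\mathcal C$ is $(2/3+\varepsilon)$-easy, and fix $L\in\mathcal C$. In this section, "algorithm" means a randomized polynomial-time algorithm, and guarantees are for all large $n$.

Let $K$ be a constant. Call a family $g_n:\{0,1\}^{m(n)}\to\{1,\dots,K\}$ *accessible* if $m$ is a strictly increasing polynomial and $g_n$ is computable in polynomial time with oracle $L$. A Boolean accessible family defines a language in $\mathcal C$, so some algorithm computes it with probability at least $2/3+\varepsilon$.

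### 9.1 Estimating probabilities

**Claim 8.** Let $g$ be Boolean and accessible. There is an algorithm that, given $1^n$, outputs $\mathbb E[g_n]$ to within $0.01$ with probability $1-o(1)$.

*Proof.* For each multiple $\theta$ of $0.001$ in $[0,1]$, let $g^\theta_n$ take $n$ inputs of $g_n$ and report whether the average of $g_n$ on them is at least $\theta$. These are constantly many accessible families, and each has an algorithm with agreement $2/3+\varepsilon$.

Suppose that $|\mathbb E[g_n]-\theta|\ge0.001$. Then $g_n^\theta$ equals $\mathbf 1[\mathbb E[g_n]\ge\theta]$ on all but an $o(1)$ fraction of its inputs. The majority of $n$ runs of its algorithm on random inputs recovers this bit with probability $1-o(1)$. Output the largest $\theta$ whose recovered bit is $1$, or $0$ if there is none. ∎

### 9.2 Predicting a function with constantly many values

**Lemma 9.** Every accessible family $I$ can be computed with probability at least $0.6$.

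The point is that $0.6$ does not depend on the number $K$ of values.

*Proof.* A *view* is a function $V(x,r)$ of the input $x$ and a string $r$ of coins. It must be computable in polynomial time without access to $L$, and its range must be a finite set independent of $n$. Starting from a constant view $V_0$, we define $V_{j+1}=V_j^+$ by the following refinement.

*Refining a view.* A *table* $\Gamma$ assigns to each value of $V$ either a subset of $\{1,\dots,K\}$ or the word "skip". There are constantly many tables. Fix a constant $t$ with $(19/20)^t\le\varepsilon/2$.

Let $g_\Gamma$ take $t$ pairs $(x_i,r_i)$. It finds the first pair whose view is not skipped, and outputs $\mathbf 1[I(x_i)\in\Gamma(V(x_i,r_i))]$ for that pair. If all the pairs are skipped, it outputs $0$. This family is accessible, so it has an algorithm $P_\Gamma$ with agreement $2/3+\varepsilon$.

Given $(x,r)$, we compute a bit $b_\Gamma$ using fresh coins. We sample $t$ uniform pairs, replace the first unskipped one (if there is one) by $(x,r)$, and run $P_\Gamma$ on the result. The view $V^+$ consists of $V$ together with the bits $b_\Gamma$ for *all* tables $\Gamma$.

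*Progress.* Fix a large $n$. Call a value $v$ of $V$ *undecided* if $\Pr[I=k\mid V=v]\le2/3$ for every $k$. Let $U$ be the event that $V$ is undecided. With entropies measured in nats, we claim that
$$\Pr[U]\ge1/20\quad\Longrightarrow\quad H(I\mid V^+)\le H(I\mid V)-\varepsilon^2/40. \tag{5}$$

For each undecided $v$, choose a set $\Gamma(v)$ whose conditional probability lies in $[1/3,2/3]$. If some single value has probability at least $1/3$, take that value. Otherwise add values until the total first reaches $1/3$. Let $\Gamma$ skip every other $v$. On the event $U$, write $b=\mathbf 1[I\in\Gamma(V)]$.

Condition on $U$. In computing $b_\Gamma$, we replace an unskipped pair by an independent pair with the same distribution. So the input of $P_\Gamma$ is uniform. Moreover, $g_\Gamma$ equals $b$ on this input unless all $t$ sampled pairs were skipped, which has probability at most $\varepsilon/2$. Hence $\Pr[b_\Gamma=b\mid U]\ge2/3+\varepsilon/2$. Since $V^+$ determines $b_\Gamma$,
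$$\mathbb E\Big[\big|\Pr[b=1\mid V^+]-\tfrac12\big|\ \Big|\ U\Big]\ge\frac16+\frac\varepsilon2 .$$
On the other hand, $|\Pr[b=1\mid V]-\frac12|\le\frac16$ throughout $U$.

Let $\Delta$ be the total variation distance between the law of $I$ given $V^+$ and its law given $V$. The last two inequalities give $\mathbb E[\Delta\mid U]\ge\varepsilon/2$. By Pinsker's and Jensen's inequalities,
$$H(I\mid V)-H(I\mid V^+)\ge2\,\mathbb E[\Delta^2]\ge2\cdot\frac1{20}\cdot\frac{\varepsilon^2}4 .$$
This proves (5).

*The predictor.* Let $J$ be a constant integer larger than $40\ln(K)/\varepsilon^2$. By (5), for every large $n$ there is a $j<J$ such that $V_j$ is undecided with probability less than $1/20$. Since $V_J$ determines $V_j$, some function $F$ of $V_J$ equals $I$ with probability at least $\frac{19}{20}\cdot\frac23>0.63$.

There are constantly many candidates for $F$, and each predicate $\mathbf 1[F(V_J)=I]$ is accessible. Our algorithm estimates their success probabilities using Claim 8, and applies the candidate with the largest estimate. It succeeds with probability at least $0.63-0.02-o(1)\ge0.6$. ∎

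### 9.3 Unique decoding

Write $L^t(x_1,\dots,x_t)=(L(x_1),\dots,L(x_t))$, where each $x_i\in\{0,1\}^n$.

**Claim 10.** Let $t=t(n)$ be a polynomial. If an algorithm $P$ computes $L^t$ with probability at least $0.6$, then $L$ is $(1-100/t-2^{-n})$-easy.

*Proof.* Given $x$, place it at a random position of an otherwise random tuple, run $P$, and read the answer at that position. Output the majority of $1000n$ such trials.

Let $S$ be the set of $x$ for which $P$ is correct on the whole tuple in such a trial with probability less than $0.55$. On inputs outside $S$, our error is at most $2^{-n}$. It remains to bound the density $\beta$ of $S$.

Draw a uniform tuple. Let $Z$ be the fraction of its entries that lie in $S$, and let $C$ indicate that $P$ is correct on it. By the definition of $S$, we have $\mathbb E[ZC]\le0.55\beta$. Since $\mathrm{Var}(Z)\le\beta/t$ and $\mathrm{Var}(C)\le1/4$, the Cauchy–Schwarz inequality gives
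$$\mathbb E[ZC]\ge0.6\beta-\tfrac12\sqrt{\beta/t}.$$
Hence $\beta\le100/t$. ∎

*Proof of Theorem 2.* For $t=20000$, the family $L^t$ is accessible. By Lemma 9 and Claim 10, $L$ is $0.99$-easy. As $L$ was arbitrary, every language in $\mathcal C$ is $0.99$-easy.

Now let $c$ be a positive integer and let $t=200n^c$. For a tuple $\vec x$ and a vector $r\in\{0,1\}^t$, the function $(\vec x,r)\mapsto\langle L^t(\vec x),r\rangle\bmod2$ is accessible. Let $P$ compute it with probability $0.99$. By Markov's inequality, for at least a $0.9$ fraction of tuples $\vec x$, the algorithm $P$ succeeds with probability at least $0.9$ over $r$ and its coins.

Let $e_i$ be the $i$th unit vector. For each such tuple, $P(\vec x,r)\oplus P(\vec x,r\oplus e_i)$ equals $L(x_i)$ with probability at least $0.8$. Taking majorities computes $L^t$ with probability at least $0.9-o(1)$. By Claim 10, $L$ is $(1-n^{-c})$-easy. Every step remains valid when all the machines are given the same oracle. ∎
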